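\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\asc}{asc}

\begin{document}

\title{The chromatic quasisymmetric function\\ nearly distinguishes oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stanley asked in 1995 whether a tree is determined by its chromatic symmetric function. Aval, Djenabou and McNamara conjectured the quasisymmetric analogue: an oriented tree $T$ is determined by
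$$X_T(\bx;t)=\sum_{\kappa}t^{\asc(\kappa)}\prod_{v}x_{\kappa(v)},$$
where $\kappa$ runs over the proper colorings of $T$. We prove an approximate form of this conjecture that holds for every tree. Among the exponentially many oriented trees on $n$ vertices, at most $n^{O(\log n)}$ can have the same chromatic quasisymmetric function. Thus $X_T$ determines $T$ up to $O(\log^2 n)$ bits. The conjecture itself, which asserts that the bound can be replaced by $1$, remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{composition} is a finite sequence $\alpha=(\alpha_1,\ldots,\alpha_j)$ of positive integers, and its \emph{weight} is $|\alpha|:=\alpha_1+\cdots+\alpha_j$. The ring of \emph{quasisymmetric functions} is spanned by the series
$$M_\alpha:=\sum_{i_1<\cdots<i_j}x_{i_1}^{\alpha_1}\cdots x_{i_j}^{\alpha_j}.$$

An \emph{oriented graph} is a finite simple graph with a direction on each edge. Its \emph{size} $|G|$ is its number of vertices, and we always count oriented graphs up to isomorphism. For a coloring $\kappa$ of the vertices by positive integers, let $\asc(\kappa)$ be the number of edges $u\to v$ with $\kappa(u)<\kappa(v)$. The \emph{chromatic quasisymmetric function} of Shareshian and Wachs \cite{SW}, in the form given by Ellzey \cite{Ell}, is
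$$X_G(\bx;t):=\sum_{\kappa\text{ proper}}t^{\asc(\kappa)}\prod_{v}x_{\kappa(v)}.$$

At $t=1$ this is Stanley's chromatic symmetric function, and it is a well known open problem whether that function distinguishes trees \cite{Sta}. Alexandersson and Sulzgruber \cite{AS} asked whether $X_T(\bx;t)$ distinguishes oriented trees. Aval, Djenabou and McNamara \cite[Conjecture~1.1]{ADM} conjectured that it does and verified this through $11$ vertices. The leading coefficient of $X_T$ in $t$ is a $P$-partition enumerator, and Hasebe and Tsujie \cite{HT} showed that this coefficient separates the trees whose edges all point away from one vertex. Liu and Weselcouch \cite{LW} proved that it is irreducible for every tree. For a noncommutative relative of $X_T$, Hao and Zhu \cite{HZ} recently treated stars, double stars, and certain paths and caterpillars.

The reconstruction results just mentioned concern small trees or special families. To our knowledge, it was not known that a single chromatic quasisymmetric function cannot be shared by exponentially many trees. Our main result rules this out, with no hypothesis on the shape or the orientation.

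\begin{thm}\label{thm:intro}
For every oriented tree $T$ of size $n$, at most $(4n)^{44\ln n}$ oriented graphs $G$ satisfy $X_G(\bx;t)=X_T(\bx;t)$.
\end{thm}

This falls short of the conjecture, and Section~\ref{sec:count} points out the step at which our method loses uniqueness. One consequence is that any exponentially large family of oriented trees has the same exponential growth rate as its set of chromatic quasisymmetric functions.

The proof exploits the failure of $X_T$ to be symmetric. (Directed paths are the only trees for which it is symmetric \cite{GPS}.) We measure this failure by pairing $X_T$ with iterated commutators and reduce the resulting numbers modulo a prime between $2n$ and $4n$. We call the outcome the \emph{class} of $T$. From the class of $T$ we produce a list of polynomial length. In the main case this list contains the class of a subtree that is smaller by a constant factor and from which $T$ can be rebuilt.

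Several ingredients come from earlier work. Quasisymmetric functions were studied modulo products in \cite{LW}, and the rule for evaluating a tree on a commutator is that of the graph coalgebras of Sinha and Walter \cite{SiW}. Unique factorization was used to reconstruct rooted trees in \cite{AMZ,HT}. The fact that a large subtree must contain the centroid was applied to Stanley's problem by Loebl and Sereni \cite{LS}.

Section~\ref{sec:prelim} defines the class of a tree and relates it to a complete invariant of rooted trees. Section~\ref{sec:count} states the counting theorem for classes, derives Theorem~\ref{thm:intro}, and reduces the proof to a single recursive step. Subsection~\ref{subsec:access} carries out this step when the most central edges of the tree do not cancel. Subsection~\ref{subsec:spine} shows that cancellation forces a periodic structure, and Subsection~\ref{subsec:rebuild} uses this structure to finish the proof.

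\section{Preliminaries}\label{sec:prelim}

From now on every tree is oriented, and a \emph{subtree} is a nonempty connected subgraph. We fix a prime $p$ and \emph{consider only trees of size less than $p/2$}.

Deleting an edge of a tree $T$ leaves two components, which we call \emph{limbs} of $T$. A limb $L$ is rooted at its endpoint of the deleted edge. Its \emph{sign} $\eps_L$ is $+1$ if that edge points from $L$ to $T-L$, and $-1$ otherwise. To \emph{know} a limb is to know its sign and its isomorphism type as a rooted tree. Any two limbs are nested, are disjoint, or together cover all the vertices. The \emph{branches} of a rooted tree are the limbs obtained by deleting its root.

The compositions form a basis of the \emph{shuffle algebra}, in which the product of $\alpha$ and $\beta$ is the sum of their shuffles. We pair this algebra with the polynomials in noncommuting variables $y_1,y_2,\ldots$ by making $\alpha$ dual to $y_{\alpha_1}\cdots y_{\alpha_j}$. Let $\fL$ be the free Lie algebra over $\F_p$ on the $y_i$. Give $y_i$ weight $i$ and let $\fL_k$ be the part of $\fL$ of weight $k$, which is a finite set. An iterated commutator of the $y_i$ is orthogonal to $1$ and to every product of two nonempty compositions \cite[Chapter~1]{Reu}.

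\begin{definition}
For an oriented forest $F$, let $w_\alpha(F)$ be the number of ordered partitions $(S_1,\ldots,S_j)$ of $F$ into subtrees with $|S_i|=\alpha_i$ such that every edge between two parts points from the earlier part to the later one. Set $W_F:=\sum_\alpha w_\alpha(F)\,\alpha$. The \emph{class} of a tree $T$ is the linear form
$$[T]:\fL\to\F_p,\qquad \xi\mapsto\langle W_T,\xi\rangle.$$
The class of a rooted tree or a limb is that of the underlying unrooted tree.
\end{definition}

The form $[T]$ vanishes on $\fL_k$ for $k\ne|T|$, and $[T](y_{|T|})=1$. In particular, distinct classes are never proportional.

\begin{exa}
For the tree $\bullet\to\bullet\leftarrow\bullet$ we have $W_T=(3)+2(1,2)+2(1,1,1)$, so its class takes the value $2$ on $[y_1,y_2]$. The other two trees of size $3$ give the values $0$ and $-2$.
\end{exa}

\begin{lemma}\label{lem:class}
The function $X_T(\bx;t)$ determines $[T]$.
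\end{lemma}

\begin{proof}
Let $n=|T|$. We may sum over all colorings, proper or not, if each edge $u\to v$ contributes the factor
$$1+(t-1)\,\mathbf 1_{\kappa(u)<\kappa(v)}-\mathbf 1_{\kappa(u)=\kappa(v)}.$$
Expand the product of these factors. If some edge contributes the summand $1$, then the sum over $\kappa$ is a product of two homogeneous quasisymmetric functions of positive degree. Group the other terms by the number $j-1$ of edges that contribute the second summand. They add up to
$$\sum_{j=1}^n(-1)^{n-j}(t-1)^{j-1}\Big(E_j+\sum_{\alpha\text{ with $j$ parts}}w_\alpha(T)M_\alpha\Big),$$
where $E_j$ is an integer combination of $M_\alpha$ having fewer than $j$ parts.

By \cite[Theorem~2.5]{Hof} there is an algebra isomorphism $\log$ from the quasisymmetric functions over $\mathbb Q$ to the shuffle algebra that sends $M_\alpha$ to $\alpha$ plus a combination of compositions with fewer parts. Let $\xi$ be an iterated commutator of $j$ variables. The product terms contribute nothing to $\langle\log X_T,\xi\rangle$. Hence the coefficient of $(t-1)^{j-1}$ in this polynomial is the integer $(-1)^{n-j}\langle W_T,\xi\rangle$. Now reduce modulo $p$.
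\end{proof}

For $\xi\in\fL$ and a linear form $u$ on $\fL$, define $D_\xi u$ by $(D_\xi u)(\eta):=u([\xi,\eta])$.

\begin{lemma}\label{lem:bracket}
For every tree $T$ and $\xi\in\fL$ we have
$$D_\xi[T]=\sum_{L}\eps_L\,[L](\xi)\,[T-L],$$
where the sum is over all limbs of $T$.
\end{lemma}

\begin{proof}
By definition $\langle W_T,\xi\eta\rangle=\sum_I\langle W_I,\xi\rangle\langle W_{T-I},\eta\rangle$, where $I$ ranges over the induced subforests that no edge enters. Moreover $W_F$ is the product of the $W_S$ over the components $S$ of $F$. So for $\xi,\eta\in\fL$ a term vanishes unless both $I$ and $T-I$ are subtrees, that is, unless $I$ is a limb of sign $+1$. Subtracting the same formula for $\eta\xi$ gives the lemma.
\end{proof}

We next turn to rooted trees. Take a commuting variable $z_\lambda$ of weight $|\lambda|$ for each composition $\lambda$ that is a Lyndon word, and write $z_k$ for $z_{(k)}$. By Radford's theorem \cite[Theorem~6.1]{Reu}, the shuffle products of Lyndon words are related to the compositions by a triangular integer matrix. Its diagonal entries are products of the factorials of the multiplicities of the Lyndon factors. Therefore $z_\lambda\mapsto\lambda$ defines a homomorphism from $\F_p[z_\lambda]$ to the shuffle algebra over $\F_p$ that is bijective in each weight less than $p$. We use it to regard elements of these weights as polynomials.

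Write $g\equiv_jh$ if the polynomials $g$ and $h$ agree in all weights less than $j$, and say that they are equal \emph{below weight $j$}. Below any given weight we may divide by a polynomial with constant term $1$. We may also extract roots. Namely, if $g$ and $h$ have constant term $1$ and $g^e\equiv_jh^e$ with $1\le e<p$, then $g\equiv_jh$, as one sees from the lowest weight in which $g$ and $h$ differ.

\begin{definition}
A \emph{pruning} of a rooted tree $R$ is a possibly empty sequence $(L_1,\ldots,L_j)$ in which $L_i$ is a limb of $R-L_1-\cdots-L_{i-1}$ not containing the root. Set
$$\rho_R:=\sum\eps_{L_1}\cdots\eps_{L_j}\,(|L_1|,\ldots,|L_j|),$$
summed over all prunings. Obtain $f_R$ from $\rho_R$ by appending to each composition the part that brings its weight to $|R|$. For a limb $L$ set $\phi_L:=\rho_L+\eps_Lf_L$.
\end{definition}

Thus $\rho_R$ has constant term $1$, and all of its terms have weight less than $|R|$. The polynomial $f_R$ is homogeneous of weight $|R|$ and contains $z_{|R|}$ with coefficient $1$.

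\begin{exa}
If $L$ is a single vertex then $\phi_L=1+\eps_Lz_1$. If $R$ is the tree $\bullet\to\bullet\to\bullet$ rooted at its middle vertex, then $\rho_R=1-2(1,1)=(1+z_1)(1-z_1)$.
\end{exa}

\begin{lemma}\label{lem:rooted}
For a rooted tree $R$ we have $\rho_R=\prod_L\phi_L$, where $L$ ranges over the branches of $R$. Each of $\rho_R$ and $f_R$ determines $R$.
\end{lemma}

\begin{proof}
A pruning of $R$ is a shuffle of one sequence for each branch $L$. That sequence is a pruning of $L$, possibly followed by the deletion of what remains of $L$. This proves the formula.

The polynomial $\phi_L$ is $\eps_Lz_{|L|}$ plus a polynomial in other variables, so it is irreducible. Since its constant term is $1$, unique factorization shows that $\rho_R$ determines the multiset of the $\phi_L$. From $\phi_L$ we read off $|L|$, $\eps_L$ and $\rho_L$. By induction $\rho_R$ determines $R$. Finally, $f_R$ determines $\rho_R$ by erasing last parts.
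\end{proof}

The class of a tree determines the terms of low weight in $\rho_R$. For $n=|T|$ put
$$\sigma[T]:=\sum_{|\alpha|<n}\big(D_{y_{\alpha_j}}\cdots D_{y_{\alpha_1}}[T]\big)(y_{n-|\alpha|})\;\alpha,$$
where $\alpha=(\alpha_1,\ldots,\alpha_j)$. This polynomial depends only on $[T]$.

\begin{lemma}\label{lem:trunc}
If every branch of the rooted tree $R$ has size at most $m$, then $\rho_R\equiv_{|R|-m}\sigma[R]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bracket}, the coefficient of $\alpha$ in $\sigma[R]$ is the signed number of ways to delete limbs of sizes $\alpha_1,\ldots,\alpha_j$ in succession. If $|\alpha|<|R|-m$, then the remaining subtree does not fit in a branch, so it contains the root. The sequences being counted are therefore the prunings.
\end{proof}

\begin{lemma}\label{lem:cancel}
A rooted tree $R$ is determined by its size, one branch $L$, and the terms of $\rho_R$ below weight $|R|-|L|$.
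\end{lemma}

\begin{proof}
All terms of the polynomial $\rho_R/\phi_L$ have weight less than $|R|-|L|$. So the data determine this polynomial, and with it $\rho_R$. Now apply Lemma~\ref{lem:rooted}.
\end{proof}

\section{Counting the trees in a class}\label{sec:count}

In this section we prove the following theorem, from which Theorem~\ref{thm:intro} follows.

\begin{thm}\label{thm:main}
If $n<p/2$, then at most $p^{44\ln n}$ trees of size $n$ have any given class.
\end{thm}

We derive its consequences first.

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Suppose $X_G=X_T$. Setting $t=1$ shows that $G$ has chromatic polynomial $q(q-1)^{n-1}$, so $G$ is a tree of size $n$. By Bertrand's postulate we may take $2n<p<4n$. Lemma~\ref{lem:class} gives $[G]=[T]$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}
Any set $\mathcal F$ of oriented trees of size $n$ has at least $|\mathcal F|\,(4n)^{-44\ln n}$ distinct chromatic quasisymmetric functions. In particular, if $|\mathcal F_n|^{1/n}$ converges for a sequence of such sets, then the $n$th root of the number of functions has the same limit.
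\end{corollary}

The proof of Theorem~\ref{thm:main} is a recursion that passes from a class to a member of the following list.

\begin{definition}
Let $T$ have size $n$. The \emph{list} $\cC[T]$ consists of all classes $v$ such that, for some $1\le k,j<n$, the map $\xi\mapsto D_\xi^j[T]$ on $\fL_k$ has one of these properties:
\begin{enumerate}
\item[(L1)] it is not identically zero, $v$ is the class of a tree of size $k$, and the map vanishes wherever $v$ does;
\item[(L2)] its value is a nonzero multiple of $v$ for at least a fraction $1/(2p)$ of all $\xi\in\fL_k$.
\end{enumerate}
A limb $L$ of $T$ is \emph{accessible} if it lies in a subtree $S$ with $|S|\le5n/6$ and $[S]\in\cC[T]$.
\end{definition}

The list depends only on $[T]$. To verify (L2) we use the following observation. If $\ell$ is the class of a tree of size $k$, and $\ell_1,\ldots,\ell_j$ are such classes different from $\ell$ with $j<p/2$, then
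\begin{equation}\label{eq:fraction}
\frac{\#\{\xi\in\fL_k:\ \ell(\xi)=0,\ \ell_1(\xi)\cdots\ell_j(\xi)\ne0\}}{\#\fL_k}\ \ge\ \frac1p\Big(1-\frac jp\Big)\ \ge\ \frac1{2p}.
\end{equation}
This holds because no $\ell_i$ is proportional to $\ell$.

\begin{lemma}\label{lem:list}
The list $\cC[T]$ has at most $3pn^2$ members.
\end{lemma}

\begin{proof}
Fix $k$ and $j$. If the map is not identically zero, choose a nonzero coordinate of it. This is a polynomial of degree $j<p$ on $\fL_k$, so each $v$ satisfying (L1) divides it. There are thus at most $j$ such classes. The sets of $\xi$ that witness (L2) for different $v$ are disjoint, so at most $2p$ classes satisfy (L2).
\end{proof}

Here is the recursive step. When we say that $T$ can be \emph{rebuilt} from some data, we mean that this is done by a rule depending only on those data.

\begin{prop}\label{prop:step}
Let $n\ge2$. Each tree $T$ of size $n$ can be given a label, from a fixed set of at most $10n^4$ labels, so that $T$ can be rebuilt from its class, its label, and one of the following, as specified by the label:
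\begin{enumerate}
\item[a)] nothing more;
\item[b)] a suitable member of $\cC[T]$;
\item[c)] a suitable accessible limb of $T$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Proposition~\ref{prop:step}]
Let $\nu(n)$ be the largest number of trees of size at most $n$ that share a class. Fix a class of trees of size $n\ge2$. An accessible limb $L$ is specified by a member $[S]$ of the list, a tree $S$ in that class, and one of at most $4n$ further choices. Indeed, $L$ is either one of the limbs of $S$ or is $S$ itself with a root and a sign. By Lemma~\ref{lem:list}, the number of trees in our class is at most
$$10n^4\cdot3pn^2\cdot4n\cdot\nu(\lfloor5n/6\rfloor)\le p^8\,\nu(\lfloor5n/6\rfloor),$$
where we used $p>2n$. Since $\nu(1)=1$, induction gives $\nu(n)\le p^{8\log_{6/5}n}\le p^{44\ln n}$.
\end{proof}

The need for a list is what separates Theorem~\ref{thm:main} from the conjecture. Suppose that $T$ consists of a vertex with two branches $L_1,L_2$ of size $k$ and sign $+1$. On $\fL_k$, Lemma~\ref{lem:bracket} gives the tensor $[L_1]\otimes[T-L_1]+[L_2]\otimes[T-L_2]$. A tensor of rank two has many decompositions, and we do not know how to single out the one that comes from $T$. Over $\F_p$ there are few enough of them to try them all.

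\medskip

It remains to prove Proposition~\ref{prop:step}. The main obstacle is that two terms in Lemma~\ref{lem:bracket} may cancel.

\begin{definition}
A number $k\le n/2$ is \emph{silent} for $T$ if $T$ has exactly two limbs $L,L'$ of size $k$, and these satisfy
$$\eps_L=-\eps_{L'},\qquad[L]=[L'],\qquad[T-L]=[T-L'].$$
\end{definition}

\begin{exa}
For a directed path every $k\le n/2$ is silent. If $T$ is formed by joining the roots of two copies of any rooted tree, then $n/2$ is silent.
\end{exa}

For the rest of the paper $T$ has size $n\ge2$, and $k_1>k_2>\cdots$ are those sizes of its limbs that are at most $n/2$. We proceed as follows.
\begin{itemize}
\item Proposition~\ref{prop:loud} treats the trees for which $k_1$ is not silent.
\item Proposition~\ref{prop:tri} divides the other trees into three types.
\item Propositions~\ref{prop:AB} and~\ref{prop:C} treat these types.
\end{itemize}

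\subsection{Accessible limbs}\label{subsec:access}

In the next two lemmas let $k<n/2$, and let $L_1,\ldots,L_d$ be the limbs of $T$ of size $k$, where $d\ge1$. Since $2k<n$, these limbs are pairwise disjoint and no edge joins two of them. In particular $dk<n$. Let $a$ be the least size of a limb that exceeds $k$, so that $a\le n-k$.

\begin{lemma}\label{lem:power}
If $jk<a$ and $\xi\in\fL_k$, then
\begin{equation}\label{eq:power}
D_\xi^j[T]=j!\sum_{\substack{J\subseteq\{1,\ldots,d\}\\|J|=j}}\ \prod_{i\in J}\eps_{L_i}[L_i](\xi)\cdot\Big[T-\bigcup_{i\in J}L_i\Big].
\end{equation}
Moreover, if $D_{y_k}[T]=0$, then $\sum_i\eps_{L_i}=0$ and $a\le2k$.
\end{lemma}

\begin{proof}
Delete fewer than $j$ of the $L_i$, and let $M$ be a limb of size $k$ in what remains. The edge defining $M$ also defines a limb of $T$, which consists of $M$ and some of the deleted limbs. Its size is at most $jk<a$, so its size is $k$. Hence $M$ is one of the $L_i$. Formula \eqref{eq:power} now follows by iterating Lemma~\ref{lem:bracket}.

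Suppose $D_{y_k}[T]=0$. Evaluation at $y_{n-k}$ gives $\sum_i\eps_{L_i}=0$ in $\F_p$, and hence in $\mathbb Z$. If $2k<a$, then \eqref{eq:power} gives
$$0=\big(D_{y_k}^2[T]\big)(y_{n-2k})=\Big(\sum_i\eps_{L_i}\Big)^2-d=-d,$$
which is impossible since $1\le d<p$.
\end{proof}

\begin{lemma}\label{lem:access}
Suppose that $a\ge n/3$. Then either some $L_i$ is accessible, or else $[L_1]=\cdots=[L_d]$ and $D_{y_k}[T]=0$.
\end{lemma}

\begin{proof}
If all the $L_i$ have the same class $\ell$, then $D_\xi[T]=\ell(\xi)D_{y_k}[T]$ on $\fL_k$. So either $D_{y_k}[T]=0$, or $\ell\in\cC[T]$ by (L1). If $dk<a$, then \eqref{eq:power} with $j=d$ shows that $[L_1]\in\cC[T]$, again by (L1). In both situations membership in the list makes $L_1$ accessible, with $S=L_1$.

We may now assume that $dk\ge a$ and that at least two classes occur. Choose $L$ among the $L_i$ so that its class $\ell$ is shared by at most $d/2$ of them. Call a limb \emph{removable} if it is disjoint from $L$ and can be partitioned into subtrees of size $k$, none of class $\ell$. We call these subtrees \emph{tiles}. The partition is unique, because an edge of the limb joins two different tiles exactly when it splits the limb into parts of sizes divisible by $k$.

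Limbs disjoint from $L$ are pairwise nested or disjoint. So deleting all removable limbs leaves a subtree $S\supseteq L$, and $T-S$ is the union of some number $j$ of tiles. Every $L_i$ of class other than $\ell$ is removable. Hence $j\ge1$ and
$$|S|\le n-dk/2\le n-a/2\le5n/6.$$

Take $\xi\in\fL_k$ with $\ell(\xi)=0$. By Lemma~\ref{lem:bracket}, $D_\xi^j[T]$ is a sum over the ways to delete $j$ limbs of size $k$ in succession. A term vanishes if one of these limbs has class $\ell$. Before each deletion the current tree has size at least $|S|+k\ge2k$, so two of its limbs of size $k$ that meet are equal. The first deleted limb to meet $L$ would therefore be $L$ itself. Thus in a nonzero term the final subtree contains $L$, and the components of its complement are removable. Comparing sizes, we see that the final subtree is $S$. Consequently
$$D_\xi^j[T]=\pm\,e\prod_{M\text{ a tile of }T-S}[M](\xi)\cdot[S].$$
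Here the sign depends only on the edges that attach the tiles, and $e$ is the number of orders in which the tiles can be deleted. This is the number of linear extensions of a rooted forest on $j$ nodes. It divides $j!$ by the hook formula \cite[Exercise~5.1.4--20]{Knu}, so it is nonzero in $\F_p$. By \eqref{eq:fraction} the class $[S]$ satisfies (L2), and $L$ is accessible.
\end{proof}

\begin{prop}\label{prop:loud}
If $k_1$ is not silent, then $T$ has an accessible limb $L$ of size $k_1$, and $T$ can be rebuilt from $[T]$ and $L$.
\end{prop}

\begin{proof}
Put $k=k_1$. If $k=n/2$, then the limbs of size $k$ are some $L$ and $L'=T-L$, and $[L]\ne[L']$. For $\xi\in\fL_k$ with $[L](\xi)=0\ne[L'](\xi)$, the form $D_\xi[T]$ is a nonzero multiple of $[L]$. So $[L]\in\cC[T]$ by \eqref{eq:fraction}.

If $k<n/2$, apply Lemma~\ref{lem:access}, in which $a=n-k$. Suppose that its second alternative holds. Lemma~\ref{lem:power} gives $n\le3k$, so $d\le2$, and it also says that the signs add up to zero. Hence $d=2$ and the signs are opposite. Then $D_{y_k}[T]=0$ says that $[T-L_1]=[T-L_2]$. This makes $k$ silent, a contradiction. So some limb $L$ of size $k$ is accessible.

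Finally, root $T$ at the vertex outside $L$ that is adjacent to $L$. A branch other than $L$ has a complement of size greater than $k$, so by the maximality of $k$ its own size is at most $k$. By Lemma~\ref{lem:trunc} the class gives $\rho_T$ below weight $n-k$, and Lemma~\ref{lem:cancel} recovers $T$.
\end{proof}

\subsection{Silence forces periodicity}\label{subsec:spine}

Assume from now on that $k_1$ is silent. Let $s$ be maximal such that $k_1,\ldots,k_s$ are silent and their limbs can be named $A_i,A_i'$ with
$$A_1\supset\cdots\supset A_s\qquad\text{and}\qquad A_1'\supset\cdots\supset A_s'.$$
Put $a:=k_s$ and $k:=k_{s+1}$, with $k:=0$ if $a=1$.

The \emph{spine} is the path $r_0,\ldots,r_N$ from the root of $A_s$ to the root of $A_s'$. Deleting its edges leaves trees $C_0,\ldots,C_N$, which we call \emph{blocks} and root at $r_0,\ldots,r_N$. Thus $C_0=A_s$ and $C_N=A_s'$. Write
$$c_i:=|C_i|,\qquad\gamma_i:=\rho_{C_i},\qquad f_i:=f_{C_i}.$$
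For $0\le i<N$ define the limbs
$$P_i:=C_0\cup\cdots\cup C_i\qquad\text{and}\qquad P_i':=C_N\cup\cdots\cup C_{N-i},$$
and let $\eps_i$ be the sign of $P_i$.

\begin{lemma}\label{lem:spine}
With this notation the following hold.
\begin{enumerate}
\item[a)] The limbs $P_i$ and $P_i'$ have the same class and opposite signs. In particular $c_i=c_{N-i}$ and $\eps_{N-1}=\eps_0$.
\item[b)] Every branch of a block has size at most $k$, and every limb of size $k$ is such a branch.
\item[c)] We have $\gamma_0\gamma_1\cdots\gamma_N\equiv_a\sigma[T]$.
\item[d)] If $N\ge2$ then $c_1\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges with at least $a$ vertices on each side are those that define the $A_i$ and $A_i'$. All of them lie on the spine, and every edge of the spine is among them. So the $P_i$, in order, are $A_s,\ldots,A_1,T-A_1',\ldots,T-A_s'$, where the two middle entries coincide if $k_1=n/2$. The $P_i'$ are obtained by exchanging primed and unprimed letters. This proves a).

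A branch of a block is defined by an edge off the spine, and its complement has size at least $a$. Its size is therefore less than $a$, and so at most $k$. A limb of size $k$ is too small to contain $C_0$ or $C_N$, so it lies in a branch of a block and must equal that branch. This proves b).

Root $T$ at $r_0$. Its largest branch has size $n-a$, so $\rho_T\equiv_a\sigma[T]$ by Lemma~\ref{lem:trunc}. Every $P_i'$ has size at least $a$, whence $\phi_{P_i'}\equiv_a\rho_{P_i'}$. Repeated use of Lemma~\ref{lem:rooted} gives c).

If $N\ge2$, then $a<n/2$ and the least size of a limb exceeding $a$ is $a+c_1$. As $a$ is silent we have $D_{y_a}[T]=0$. Lemma~\ref{lem:power} gives $a+c_1\le2a$.
\end{proof}

\begin{prop}\label{prop:tri}
All the $\eps_i$ have the same value $\eps$, and $T$ is of at least one of the following types.
\begin{enumerate}
\item[A.] All blocks are isomorphic as rooted trees.
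\item[B.] We have $N\le2$ and $k\ge1$, all blocks have the same class, and $C_0\cong C_2$ if $N=2$.
\item[C.] We have $N\ge2$ and $C_1\cong\cdots\cong C_{N-1}$. Writing $c=c_1$ and $f=f_1$, we have
$$a-k\le c\le k\qquad\text{and}\qquad\gamma_0/\gamma_N\equiv_{c+1}1+2\eps f.$$
\end{enumerate}
\end{prop}

\begin{proof}
If $N=1$, the two blocks have the same class. So $T$ has type B if $k\ge1$ and type A if $k=0$. Assume that $N\ge2$, and let $c:=\min(c_1,\ldots,c_{N-1})$. Then $c\le a$ by Lemma~\ref{lem:spine}\,d).

For $1\le i<N$, root $P_i$ at $r_{i-1}$ and $P_i'$ at $r_{N-i+1}$. In both trees every branch has size at most $\max(c_i,|P_{i-1}|-1)$. Since $[P_i]=[P_i']$, Lemma~\ref{lem:trunc} gives
\begin{equation}\label{eq:prefix}
\rho_{P_{i-1}}(\gamma_i-\eps_{i-1}f_i)\equiv_j\rho_{P_{i-1}'}(\gamma_{N-i}+\eps_{i-1}f_{N-i}),\qquad j=\min(c_i+1,|P_{i-1}|).
\end{equation}
For $0\le i<N$ set
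$$\Delta_i:=\frac{\phi_{P_0}\,\gamma_1\cdots\gamma_i}{\phi_{P_0'}\,\gamma_{N-1}\cdots\gamma_{N-i}}.$$
Let $i_0=1$ if $c<a$, and $i_0=2$ if $c=a$. In \eqref{eq:prefix} we always have $j\ge c$, and we have $j\ge c+1$ when $i\ge i_0$. By Lemma~\ref{lem:rooted}, $\rho_{P_{i-1}}$ equals $\phi_{P_0}\gamma_1\cdots\gamma_{i-1}$ below weight $c$, and below weight $c+1$ when $i\ge i_0$. The analogous statement holds for $P_{i-1}'$. Since $f_i$ and $f_{N-i}$ have weight $c_i\ge c$, we obtain
\begin{align}
\Delta_i&\equiv_c1&&(1\le i<N),\label{eq:low}\\
\Delta_i&\equiv_{c+1}1+\eps_{i-1}(f_i+f_{N-i})&&(i_0\le i<N).\label{eq:high}
\end{align}

We first show that $c_1=\cdots=c_{N-1}=c$. For $i\ge i_0$, the coefficient of the monomial $z_c$ in $\Delta_i$ is $2\eps_{i-1}$ if $c_i=c$, and is $0$ otherwise. If $c_i=c$, then $\gamma_i$ and $\gamma_{N-i}$ do not involve $z_c$, so this coefficient is the same in $\Delta_i$ and $\Delta_{i-1}$. Therefore $c_i=c$ implies $c_{i-1}=c$ whenever $i>i_0$. If $c<a$, this yields $c_1=c$. If $c=a$, then $c_1=c$ because $c_1\le a$. In either case $c_{N-1}=c$, and descending from $i=N-1$ proves the claim.

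Now \eqref{eq:low} gives $\gamma_i\equiv_c\gamma_{N-i}$ for $2\le i<N$. These polynomials have no terms of weight $c$ or more, so they are equal. Equality also holds for $i=1$, trivially if $N=2$ and by the case $i=N-1$ otherwise. By Lemma~\ref{lem:rooted} we have $C_i\cong C_{N-i}$ for $1\le i<N$. Also $\Delta_i=\Delta_0$, so that
\begin{equation}\label{eq:delta0}
\Delta_0\equiv_c1\qquad\text{and}\qquad\Delta_0\equiv_{c+1}1+2\eps_{i-1}f_i\quad(i_0\le i<N).
\end{equation}
Note that the product $\eps_{i-1}f_i$ determines both $\eps_{i-1}$ and $C_i$.

\medskip\noindent\textbf{Case 1:} $c<a$.\medskip

By \eqref{eq:delta0} and $\eps_{N-1}=\eps_0$, the signs agree and $C_1\cong\cdots\cong C_{N-1}$. As $\Delta_0\equiv_a\gamma_0/\gamma_N$, we get $\gamma_0/\gamma_N\equiv_{c+1}1+2\eps f$. So $z_c$ occurs in $\gamma_0$ or $\gamma_N$, which forces a branch of size at least $c$. Thus $c\le k$. On the other hand, $[C_0]=[C_N]$ and Lemma~\ref{lem:trunc} give $\gamma_0\equiv_{a-k}\gamma_N$, so $a-k\le c$. Hence $T$ has type C.

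\medskip\noindent\textbf{Case 2:} $c=a$.\medskip

Here $\Delta_0\equiv_a1$ gives $\gamma_0=\gamma_N$. So $C_0\cong C_N$ and $\Delta_0\equiv_{a+1}1+2\eps_0f_0$. If $N\ge3$, then \eqref{eq:delta0} gives $\eps_{i-1}=\eps_0$ and $C_i\cong C_0$ for $2\le i<N$. Since $C_1\cong C_{N-1}$ and $\eps_{N-1}=\eps_0$, the signs agree and $T$ has type A.

If $N=2$, the signs agree by Lemma~\ref{lem:spine}\,a). Applying $D_{y_a}$ to $[P_1]=[P_1']$ gives
$$\eps_0([C_1]-[C_0])=-\eps_0([C_1]-[C_2]).$$
Since $[C_0]=[C_2]$, all three classes are equal. So $T$ has type B if $k\ge1$ and type A if $k=0$.
\end{proof}

\subsection{Rebuilding the tree along its spine}\label{subsec:rebuild}

In this subsection the numbers $N$, $a$, $k$ and $\eps$ are part of the label. By Lemma~\ref{lem:rooted}, to rebuild $T$ it suffices to find $\gamma_0,\ldots,\gamma_N$. By Lemma~\ref{lem:spine}\,c), the class of $T$ gives their product
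$$\Gamma:=\gamma_0\gamma_1\cdots\gamma_N$$
below weight $a$.

\begin{prop}\label{prop:AB}
A tree of type A can be rebuilt from its class and these numbers. A tree of type B has an accessible limb $L$ of size $k$. It can be rebuilt from the same data together with $L$ and the index of the block containing $L$.
\end{prop}

\begin{proof}
In type A we have $\Gamma=\gamma_0^{N+1}$. Taking a root gives $\gamma_0$ below weight $a$, which is all of $\gamma_0$.

In type B we have $n=(N+1)a\le3a$, so Lemma~\ref{lem:access} applies. Suppose that its second alternative holds. By Lemma~\ref{lem:power} we have $a\le2k$, so each block has at most one branch of size $k$. The signs of these at most three branches add up to zero. Hence there are exactly two, with opposite signs, and $D_{y_k}[T]=0$ shows that $k$ is silent. For $N=1$ this contradicts the maximality of $s$. For $N=2$ it contradicts $C_0\cong C_2$, since either neither of these blocks has such a branch or both have one of the same sign. So some limb $L$ of size $k$ is accessible.

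Let $L$ be a branch of $C_i$. The blocks have the same class, so by Lemma~\ref{lem:trunc} their polynomials agree below weight $a-k$. Thus $\Gamma\equiv_{a-k}\gamma_i^{N+1}$, which gives $\gamma_i$ below weight $a-k$. Lemma~\ref{lem:cancel} now recovers $C_i$. Finally $\Gamma$ equals $\gamma_0\gamma_1$ or $\gamma_0^2\gamma_1$ and is known below weight $a$. So either of $\gamma_0,\gamma_1$ determines the other.
\end{proof}

\begin{prop}\label{prop:C}
A tree of type C can be rebuilt from its class, the numbers $N,a,k,\eps$, and either an accessible limb or a member of $\cC[T]$.
\end{prop}

\begin{proof}
Write $\gamma:=\gamma_1$ and $b:=a-k$, so that $1\le b\le c\le k$ and $c=(n-2a)/(N-1)$.

We first rebuild $T$ from an arbitrary limb $L$ of size $k$. As $c\le k$, this limb is a branch of $C_0$ or $C_N$. We number the spine so that it is a branch of $C_0$. Then $\gamma_0=\phi_L\beta$, where all terms of $\beta$ have weight less than $b$. Root $P_1$ at $r_0$ and $P_1'$ at $r_N$. These trees have size $a+c$ and branches of size at most $k$, so Lemma~\ref{lem:trunc} gives
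$$\gamma_0(\gamma-\eps f)\equiv_{b+c}\gamma_N(\gamma+\eps f).$$
Since $f^2$ has weight $2c\ge b+c$, this says that $\gamma_N\equiv_{b+c}\gamma_0(1-2\eps f/\gamma)$. Therefore
\begin{equation}\label{eq:G}
\Gamma/\phi_L^2\equiv_{b+c}\beta^2\gamma^{N-1}-2\eps f\,\beta^2\gamma^{N-2}.
\end{equation}
The left side is known to this precision, because $b+c\le a$. Its terms below weight $c$ are those of $\beta^2\gamma^{N-1}$. Neither $\beta$ nor $\gamma$ involves $z_c$, and $\partial f/\partial z_c=1$. So differentiating \eqref{eq:G} with respect to $z_c$ gives $\beta^2\gamma^{N-2}$ below weight $b$. From these two products we obtain $\gamma$, and then $\beta^2$, below weight $b$. This determines $\beta$, and hence $\gamma_0$. We then know $\gamma^{N-1}$ below weight $c$, which determines $\gamma$. Finally $\Gamma$ gives $\gamma_N$ below weight $a$, which is all of $\gamma_N$.

We next look for an accessible limb of size $k$. Since $a\le2k$, each of $C_0$ and $C_N$ has at most one branch of size $k$. If $T$ has only one limb of size $k$, then its class satisfies (L1) with $j=1$. Otherwise there are two, $L\subset C_0$ and $L'\subset C_N$. Put $v=[T-L]$ and $v'=[T-L']$. For $\xi\in\fL_{n-k}$ we have
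$$D_\xi[T]=-\eps_L\,v(\xi)[L]-\eps_{L'}\,v'(\xi)[L'].$$
If $v\ne v'$, then \eqref{eq:fraction} shows that $[L]$ satisfies (L2), and $L$ is accessible.

Suppose that $v=v'$. For $\xi\in\fL_k$ we have
$$D_\xi[T]=\big(\eps_L[L](\xi)+\eps_{L'}[L'](\xi)\big)\,v.$$
If the linear form in parentheses were zero, then $k$ would be silent, contrary to the maximality of $s$. So $v\in\cC[T]$ by (L2). If $k\ge n/6$, then the subtree $T-L'$ shows that $L$ is accessible.

It remains to treat the case $v=v'$ and $k<n/6$, in which we rebuild $T$ from $v$. Let $B=C_0-L$ and $B'=C_N-L'$, rooted at $r_0$ and $r_N$. Both have size $b$. Root $T-L'$ at $r_{N-1}$ and $T-L$ at $r_1$. These trees have class $v$ and size $n-a+b$, and their branches have size less than $n-a$. Lemma~\ref{lem:trunc} gives
$$\rho_{P_{N-1}}(\rho_{B'}-\eps f_{B'})\equiv_{b+1}\rho_{P_{N-1}'}(\rho_B+\eps f_B).$$
Now $\rho_{P_{N-1}}/\rho_{P_{N-1}'}\equiv_a\gamma_0/\gamma_N\equiv_{c+1}1+2\eps f$. Comparing weights less than $b$ gives $\rho_B=\rho_{B'}$, so $B\cong B'$. Comparing weight $b$ then shows that $f$ has a component $f_B$ of weight $b$. Hence $b=c$ and $B\cong B'\cong C_1$.

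Now root $T-L'$ at $r_N$. Its largest branch is $P_{N-1}$, so $v$ determines its polynomial below weight $c$, where it equals $\gamma_0\gamma^N$. We also know $\Gamma\equiv_c\gamma_0^2\gamma^{N-1}$. Thus we know
$$(\gamma_0\gamma^N)^2/\Gamma\equiv_c\gamma^{N+1},$$
and this determines $\gamma$. So the middle part $C_1\cup\cdots\cup C_{N-1}$ is known. Its size is $n-2a\ge n-4k>k$.

Finally, root $P_{N-1}$ at $r_0$ and $P_{N-1}'$ at $r_N$. The middle part is the largest branch of each, and we call these two known branches $M$ and $M'$. Lemma~\ref{lem:trunc} gives $\gamma_0\phi_M\equiv_a\gamma_N\phi_{M'}$. Hence $\gamma_0/\gamma_N$ is known below weight $a$. So is $\gamma_0\gamma_N=\Gamma/\gamma^{N-1}$. Taking a square root determines $\gamma_0$, and then $\gamma_N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Propositions~\ref{prop:loud}, \ref{prop:AB} and~\ref{prop:C} provide five rules for rebuilding a tree: one when $k_1$ is not silent, one each for types A and B, and two for type C. By Proposition~\ref{prop:tri} one of them applies to $T$. The label records the rule and, where they are needed, the sign $\eps$, the numbers $N$, $a$ and $k$, and the index of a block. Each of the last four takes at most $n$ values, so there are at most $10n^4$ labels.
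\end{proof}

\begin{thebibliography}{AMZ21}

\bibitem[AS21]{AS} P.~Alexandersson and R.~Sulzgruber, $P$-partitions and $p$-positivity, \emph{Int. Math. Res. Not. IMRN} (2021), 10848--10907.

\bibitem[AMZ21]{AMZ} J.~Aliste-Prieto, A.~de Mier and J.~Zamora, On the smallest trees with the same restricted $U$-polynomial and the rooted $U$-polynomial, \emph{Discrete Math.} 344 (2021), 112255.

\bibitem[ADM23]{ADM} J.-C.~Aval, K.~Djenabou and P.~R.~W.~McNamara, Quasisymmetric functions distinguishing trees, \emph{Algebr. Comb.} 6 (2023), 595--614.

\bibitem[Ell17]{Ell} B.~Ellzey, A directed graph generalization of chromatic quasisymmetric functions, arXiv:1709.00454.

\bibitem[GPS24]{GPS} M.~Gillespie, J.~Pappe and K.~Salois, When is the chromatic quasisymmetric function symmetric?, arXiv:2412.10556.

\bibitem[HZ26]{HZ} L.~Hao and S.~Zhu, The chromatic noncommutative symmetric function of oriented trees, arXiv:2606.03436.

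\bibitem[HT17]{HT} T.~Hasebe and S.~Tsujie, Order quasisymmetric functions distinguish rooted trees, \emph{J. Algebraic Combin.} 46 (2017), 499--515.

\bibitem[Hof00]{Hof} M.~E.~Hoffman, Quasi-shuffle products, \emph{J. Algebraic Combin.} 11 (2000), 49--68.

\bibitem[Knu98]{Knu} D.~E.~Knuth, \emph{The Art of Computer Programming, Vol.~3}, 2nd ed., Addison-Wesley, 1998.

\bibitem[LW21]{LW} R.~I.~Liu and M.~Weselcouch, $P$-partitions and quasisymmetric power sums, \emph{Int. Math. Res. Not. IMRN} (2021); arXiv:1903.00551.

\bibitem[LS19]{LS} M.~Loebl and J.-S.~Sereni, Isomorphism of weighted trees and Stanley's isomorphism conjecture for caterpillars, \emph{Ann. Inst. Henri Poincar\'e D} 6 (2019), 357--384.

\bibitem[Reu93]{Reu} C.~Reutenauer, \emph{Free Lie Algebras}, Oxford University Press, 1993.

\bibitem[SW16]{SW} J.~Shareshian and M.~L.~Wachs, Chromatic quasisymmetric functions, \emph{Adv. Math.} 295 (2016), 497--551.

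\bibitem[SW11]{SiW} D.~Sinha and B.~Walter, Lie coalgebras and rational homotopy theory, I: graph coalgebras, \emph{Homology Homotopy Appl.} 13 (2011), 263--292.

\bibitem[Sta95]{Sta} R.~P.~Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\end{thebibliography}

\end{document}
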